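\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[A short proof of local well-posedness]{A short proof of local well-posedness for the density-dependent liquid crystal system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gong, Li and Xu on the local existence and uniqueness of strong solutions, with vacuum, to the density-dependent liquid crystal system in $\R^3$. The system is written so that its spatial operator is monotone up to a lower order term, whether or not the director has unit length. This one inequality, applied to space translates, to time translates and to two solutions, gives the uniform estimates and the uniqueness. The highest derivatives are recovered only after passing to the limit, and the existence time does not depend on the gradient of the initial density.
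\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the density-dependent liquid crystal system
\begin{equation}\label{el}
\left\{
\begin{array}{l}
\p_t\rho+u\cdot\n\rho=0,\\
\rho(\p_tu+(u\cdot\n)u)+\n P=\Delta u-\dv[\n d\odot\n d+(\Delta d+|\n d|^2d)\otimes d],\\
\dv u=0,\\
\p_td+(u\cdot\n)d-(d\cdot\n)u=\Delta d+|\n d|^2d-(d^TAd)d,\\
|d|=1
\end{array}
\right.
\end{equation}
in $\R^3$. The unknowns are the density $\rho\ge0$, the velocity $u$, the pressure $P$ and the director $d$. The matrix $A$ is the symmetric part of $\n u$, and $(\n d\odot\n d)_{ij}=\p_id\cdot\p_jd$. The stress $(\Delta d+|\n d|^2d)\otimes d$ and the stretching term $(d\cdot\n)u-(d^TAd)d$ couple $u$ and $\n d$ at the same order as the diffusion.

For constant density, such couplings are well understood. Lin--Liu \cite{LL} treated them in the Ginzburg--Landau approximation. With the constraint $|d|=1$, local well-posedness was proved by Wang--Zhang--Zhang \cite{WZZ} and Wang--Wang \cite{WW} for $u_0,\n d_0\in H^4$ using Friedrichs' method, and by Feng--Hong--Mei \cite{FHM} for $u_0,\n d_0\in H^1$ using the Ginzburg--Landau limit. Hieber--Pr\"uss \cite{HP} and Hieber--Li--Wilke \cite{HLW} proved it by quasilinear parabolic theory.

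For variable density, most works deal with the simplified system, in which the two coupling terms are dropped; see Wen--Ding \cite{WD}, Li--Wang \cite{LW} and De Anna \cite{DA}. For system \eqref{el} itself, with vacuum allowed, local well-posedness is due to Gong--Li--Xu \cite{GLX}. We know of no other proof of their theorem, and our purpose is to give a simpler one. The conditions at infinity and at the initial time are
\begin{gather}
(u,d)\to(0,d_*)\quad\text{as }|x|\to\infty,\label{bc}\\
(\rho,u,d)|_{t=0}=(\rho_0,u_0,d_0),\label{ic}
\end{gather}
with $d_*$ a fixed unit vector.

All function spaces are over $\R^3$. We write $\|\cdot\|_q$ for the $L^q$ norm, $\la\cdot,\cdot\ra$ for the $L^2$ inner product, $\PP$ for the Leray projection, and $\dot f=\p_tf+(u\cdot\n)f$. For matrices, $(\n u)_{ij}=\p_ju^i$, $(h\otimes e)_{ij}=h^ie^j$ and $(\dv G)^i=\p_jG_{ij}$. The space $D^{k,2}=\{f\in L^6:\n f\in H^{k-1}\}$ has the norm $\|\n f\|_{H^{k-1}}$. We abbreviate $L^p(0,T_*;X)$ to $L^pX$.

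\begin{theorem}[Gong--Li--Xu \cite{GLX}]\label{th1}
Let $0\le\rho_0\le\bar\rho<\infty$ and
\[
\n\rho_0\in L^3,\quad u_0\in D^{2,2},\quad \dv u_0=0,\quad d_0-d_*\in D^{3,2},\quad |d_0|=1.
\]
Assume that there are $P_0\in H^1$ and $g_0\in L^2$ with
\begin{equation}\label{comp}
\Delta u_0-\n P_0-\dv[\n d_0\odot\n d_0+(\Delta d_0+|\n d_0|^2d_0)\otimes d_0]=\sqrt{\rho_0}\,g_0 .
\end{equation}
Then, for some $T_*>0$ determined by $\bar\rho$ and
\[
K_0=\|\n u_0\|_{H^1}+\|\n d_0\|_{H^2}+\|g_0\|_2
\]
alone, problem \eqref{el}--\eqref{ic} has a solution which satisfies the equations a.e.\ in $\R^3\times(0,T_*)$ and lies in the class
\begin{equation}\label{class}
\begin{gathered}
\n\rho,\ \p_t\rho\in L^\infty L^3,\qquad \p_tu\in L^2D^{1,2},\qquad \p_td\in L^\infty H^1\cap L^2H^2,\\
u\in C([0,T_*];D^{1,2})\cap L^\infty D^{2,2}\cap L^2D^{3,2},\\
d-d_*\in C([0,T_*];D^{2,2})\cap L^\infty D^{3,2}\cap L^2D^{4,2}.
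\end{gathered}
\end{equation}
If also $\rho_0\in L^{3/2}$ and $\n\rho_0\in L^2$, there is only one such solution $(\rho,u,d)$.
\end{theorem}

The proof in \cite{GLX} adds $\varepsilon\Delta^2u$ to the momentum equation, and the proof that this regularized system is solvable is omitted as standard. Four lemmas of energy estimates follow, and then an estimate of $\n^3u$ and $\n^4d$ coupled with that of $\n\rho$. The cancellation between the coupling terms is verified at five separate places.

Here the cancellation is used once, in the monotonicity inequality of Lemma \ref{mono}. Two uniform estimates suffice, and both of them, as well as the uniqueness, come from that inequality. The approximate system is solved by Picard iteration. We pass to the limit with no uniform bound on $\n\rho$, $\n^3u$ or $\n^4d$, and obtain these afterwards from a linear Stokes system. This order of the steps also gives $T_*$ as stated in the theorem, whereas the time constructed in \cite[Section 3]{GLX} depends on $\|\n\rho_0\|_3$ as well. No existence theorem for a parabolic or fluid system is used.

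Several ideas are borrowed. Rewriting the system so that the cancellation survives when $|d|\ne1$, and then truncating in frequency, is due to Wang--Zhang--Zhang \cite{WZZ}. Their formulation dissipates only $d\times\Delta d$; we keep the full Laplacian, which Lemma \ref{mono} needs. The constraint is then recovered in the way customary for the harmonic map flow \cite{ES}. The exact transport of the approximate density, the estimate of $\sqrt\rho\,\p_tu$ and the comparison of densities in $L^{3/2}$ come from the inhomogeneous Navier--Stokes theory; see Choe--Kim \cite{CK}. So does the use of an $L^6$ Stokes estimate to bound $\|\n u\|_\infty$ without $\n\rho$; see Li \cite{Li}. Lifting $\rho_0$ by an amount tied to the error in \eqref{comp} is taken from \cite{GLX}. Local monotonicity is a familiar tool for fluid equations, see Liu--R\"ockner \cite{LR}, and Lemma \ref{stokes} is a classical type of estimate, see Giaquinta--Modica \cite{GM}.

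Section \ref{sec2} solves the truncated system and gives the uniform estimates. Theorem \ref{th1} is proved in Section \ref{sec3}.

\section{A frequency truncated system}\label{sec2}

The letter $\Phi$ stands for a positive, continuous, nondecreasing function, which depends at most on $\bar\rho$ and may change from line to line. We use the Sobolev and Gagliardo--Nirenberg inequalities
\begin{equation}\label{gn}
\|f\|_6\le C\|\n f\|_2,\qquad \|f\|_\infty+\|\n f\|_3\le C\|\n f\|_2^{1/2}\|\Delta f\|_2^{1/2},
\end{equation}
valid in $D^{1,2}$ and $D^{2,2}$ respectively, and their consequence
\begin{equation}\label{prod}
\|fg\|_{H^k}\le C\|f\|_{D^{2,2}}\|g\|_{H^k},\qquad k=0,1,2.
\end{equation}

We also recall the method of characteristics. Let $u$ be bounded and divergence free, with $\n u\in L^1(0,T;L^\infty)$. Its flow $X_t$ is bi-Lipschitz and preserves measure. The only locally integrable weak solution of $\p_t\rho+\dv(\rho u)=0$ with datum $\rho_0$ is $\rho_0\circ X_t^{-1}$, as the test functions $\varphi(X_t^{-1}(x),t)$ show. Thus $\rho$ keeps the pointwise bounds and the $L^q$ norms of $\rho_0$, and
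\begin{equation}\label{tr1}
\|\n\rho(t)\|_q\le\|\n\rho_0\|_q\exp\int_0^t\|\n u\|_\infty\,ds .
\end{equation}
If two such fields $u_1,u_2$ transport the same datum $\rho_0\in W^{1,1}_{\rm loc}$, then integrating the equation for $\rho_1-\rho_2$ along the flow of $u_1$ gives
\begin{equation}\label{tr2}
\|(\rho_1-\rho_2)(t)\|_q\le\int_0^t\|(u_1-u_2)\cdot\n\rho_2\|_q\,ds .
\end{equation}

We now rewrite \eqref{el}. For $e\in\R^3$ of any length, consider the following linear map from matrices to vectors, and its adjoint:
\[
B(e)G=(I-e\otimes e)Ge,\qquad B(e)^*h=[(I-e\otimes e)h]\otimes e .
\]
On $\mathcal X=\{(u,d):u\in D^{2,2},\ d-d_*\in D^{3,2}\}$ define
\begin{align*}
S(u,d)&=\n u-B(d)^*\Delta d-\n d\odot\n d,\\
Q(u,d)&=\Delta d+B(d)\n u+|\n d|^2d-(u\cdot\n)d .
\end{align*}
By \eqref{prod}, $S$ and $Q$ are continuous polynomial maps from $\mathcal X$ to $H^1$. In particular they are smooth, and Lipschitz on bounded sets. If $|d|=1$, then $d\cdot\Delta d=-|\n d|^2$, so that $(I-d\otimes d)\Delta d=\Delta d+|\n d|^2d$. In this case the second and fourth equations of \eqref{el} read
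\begin{equation}\label{sq}
\rho\dot u+\n P=\dv S(u,d),\qquad \p_td=Q(u,d),
\end{equation}
and \eqref{comp} reads $\dv S(u_0,d_0)=\sqrt{\rho_0}\,g_0+\n P_0$.

Let $J_n$ be the Fourier projection onto $\{1/n\le|\xi|\le n\}$, and put $W_n=J_nL^2$ and $V_n=\PP W_n$. On $W_n$ the norms $\|\n^k\cdot\|_2$, $k\ge0$, are all equivalent. The operator $J_n$ maps $D^{k,2}$ into $W_n$, does not increase the $D^{k,2}$ norm, and tends strongly to the identity on $L^2$ and on $D^{k,2}$. The truncated system, in which no constraint is put on $|d|$, is
\begin{equation}\label{EL}
\left\{
\begin{array}{l}
\p_t\rho+u\cdot\n\rho=0,\\
\PP J_n(\rho\dot u)=\PP J_n\dv S(u,d),\\
\p_td=J_nQ(u,d),
\end{array}
\right.
\qquad (u,d-d_*)(t)\in V_n\times W_n .
\end{equation}
Its initial data are
\[
\rho_{0n}=\rho_0+\delta_n,\qquad u_{0n}=J_nu_0,\qquad d_{0n}=d_*+J_n(d_0-d_*),
\]
where
\[
\delta_n=\tfrac1n+\|r_n\|_2^2,\qquad r_n=\dv[S(u_{0n},d_{0n})-S(u_0,d_0)].
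\]
Since $S$ is continuous, $\delta_n\to0$. We take $n$ so large that $\delta_n\le1$.

\begin{lemma}[\textbf{Local existence}]\label{loc}
With these data, system \eqref{EL} has a solution on a maximal interval $[0,T_n)$, and $\delta_n\le\rho\le\bar\rho+1$. The curve $(u,d-d_*)$ in $V_n\times W_n$ has a locally Lipschitz derivative, and it is unbounded if $T_n<\infty$.
\end{lemma}

\begin{proof}
For $u\in C([0,T];V_n)$, let $\rho[u]$ be the transport of $\rho_{0n}$ by $u$. At each time, the operator $M[u]v=\PP J_n(\rho[u]v)$ is symmetric on $V_n$ and satisfies $M[u]\ge\delta_n$. Hence \eqref{EL} is equivalent to
\[
\p_tu=M[u]^{-1}\PP J_n\big(\dv S(u,d)-\rho[u](u\cdot\n)u\big),\qquad \p_td=J_nQ(u,d).
\]
For $u_1,u_2$ in a bounded subset of $C([0,T];V_n)$ and $T\le1$, \eqref{tr1} and \eqref{tr2} give
\[
\|\p_t\rho[u_1]\|_3\le C,\qquad \|\rho[u_1]-\rho[u_2]\|_3\le C\sup_{[0,T]}\|u_1-u_2\|_2,
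\]
where $C$ depends on $n$, on $\|\n\rho_0\|_3$ and on the bound. Also $\|\sigma v\|_2\le\|\sigma\|_3\|v\|_6$. The right-hand sides above therefore define a map of $C([0,T];V_n\times W_n)$ into itself which is bounded and Lipschitz on bounded sets, uniformly in $T\le1$. Picard iteration gives a local $C^1$ solution. Along it the right-hand sides are Lipschitz in $t$, because $\p_t\rho$ is bounded in $L^3$. If $(u,d-d_*)$ stays bounded on a finite interval, so does $\|\n\rho\|_3$ by \eqref{tr1}, and the construction can be restarted with a fixed time step.
\end{proof}

\begin{lemma}[\textbf{Monotonicity}]\label{mono}
For $i=1,2$, let $(u_i,d_i)\in\mathcal X$ satisfy $\|\n u_i\|_2+\|\n d_i\|_{H^1}\le R$. Put $S_i=S(u_i,d_i)$, $Q_i=Q(u_i,d_i)$, $v=u_1-u_2$ and $w=d_1-d_2$. Then
\[
\la S_1-S_2,\n v\ra+\la Q_1-Q_2,\Delta w\ra
\ge\tfrac12\big(\|\n v\|_2^2+\|\Delta w\|_2^2\big)-\Phi(R)\|\n w\|_2^2 .
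\]
\end{lemma}

\begin{proof}
Write
\begin{align*}
S_1-S_2&=\n v-B(d_1)^*\Delta w+s,\\
Q_1-Q_2&=\Delta w+B(d_1)\n v-(v\cdot\n)d_1+q,
\end{align*}
where
\begin{align*}
s&=-[B(d_1)-B(d_2)]^*\Delta d_2-\n w\odot\n d_1-\n d_2\odot\n w,\\
q&=[B(d_1)-B(d_2)]\n u_2+|\n d_1|^2d_1-|\n d_2|^2d_2-(u_2\cdot\n)w .
\end{align*}
The contributions $-\la B(d_1)^*\Delta w,\n v\ra$ and $\la B(d_1)\n v,\Delta w\ra$ cancel. Since $B$ is a polynomial and $\|d_i\|_\infty\le1+CR$,
\[
|s|+|q|\le\Phi(R)\big[(|\n u_2|+|\Delta d_2|+|\n d_2|^2)|w|+(|u_2|+|\n d_1|+|\n d_2|)|\n w|\big].
\]
The coefficient of $|w|$ is bounded in $L^2$, and that of $|\n w|$ in $L^6$, in terms of $R$. Thus
\[
\|s\|_2+\|q\|_2\le\Phi(R)(\|w\|_\infty+\|\n w\|_3).
\]
In the remaining term we integrate by parts:
\[
|\la(v\cdot\n)d_1,\Delta w\ra|\le\big(\|\n v\|_2\|\n d_1\|_6+\|v\|_6\|\n^2d_1\|_2\big)\|\n w\|_3
\le CR\|\n v\|_2\|\n w\|_3 .
\]
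Let $z^2=\|\n v\|_2^2+\|\Delta w\|_2^2$. By \eqref{gn}, the left-hand side in the lemma is at least $z^2-\Phi(R)\|\n w\|_2^{1/2}z^{3/2}$. Young's inequality finishes the proof.
\end{proof}

Apply the lemma to a pair $(u,d)$ and its translate by $h$ in one variable, divide by $h^2$, and let $h\to0$. With $R=\|\n u\|_2+\|\n d\|_{H^1}$, this gives
\begin{equation}\label{inf}
\la\p S,\n\p u\ra+\la\p Q,\Delta\p d\ra
\ge\tfrac12\big(\|\n\p u\|_2^2+\|\Delta\p d\|_2^2\big)-\Phi(R)\|\n\p d\|_2^2
\end{equation}
for $\p=\p_1,\p_2,\p_3$, and also for $\p=\p_t$ along any $C^1$ curve in $\mathcal X$.

\begin{proposition}[\textbf{Uniform estimates}]\label{unif}
There are $T_*>0$ and $C$, depending only on $\bar\rho$ and $K_0$, such that $T_n>T_*$ and the solution of Lemma \ref{loc} satisfies
\begin{multline*}
\sup_{[0,T_*]}\big(\|\n u\|_{H^1}+\|\n d\|_{H^2}+\|\rho\dot u\|_2+\|\p_td\|_{H^1}\big)\\
+\int_0^{T_*}\big(\|\n\p_tu\|_2^2+\|\Delta\p_td\|_2^2\big)\,dt\le C .
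\end{multline*}
\end{proposition}

\begin{proof}
Put $N=(u\cdot\n)u$ and
\begin{gather*}
E=\|\n u\|_2^2+\|\n d\|_{H^1}^2+\|\sqrt\rho\,\p_tu\|_2^2+\|\n\p_td\|_2^2,\\
Y^2=\|\Delta u\|_2^2+\|\n\Delta d\|_2^2,\qquad Z^2=\|\n\p_tu\|_2^2+\|\Delta\p_td\|_2^2 .
\end{gather*}

\emph{Space derivatives.} Sum \eqref{inf} over $\p=\p_1,\p_2,\p_3$ and integrate by parts. Since $\Delta u\in V_n$ and $\p_k\Delta d\in W_n$, system \eqref{EL} gives
\[
\tfrac12Y^2-\Phi(E)\le\la\dv S,\Delta u\ra+\la\n Q,\n\Delta d\ra
=\la\rho(\p_tu+N),\Delta u\ra+\la\n\p_td,\n\Delta d\ra .
\]
As $\|N\|_2\le\|u\|_6\|\n u\|_3\le\Phi(E)Y^{1/2}$, the right-hand side is at most $\Phi(E)(Y+Y^{3/2})$. Hence $Y\le\Phi(E)$. By \eqref{gn} and \eqref{prod} we then have
\begin{equation}\label{space}
\|\n u\|_{H^1}+\|\n d\|_{H^2}+\|u\|_\infty+\|N\|_{H^1}+\|\p_td\|_{H^1}\le\Phi(E),
\end{equation}
and so $\|\p_tN\|_2\le\|\p_tu\|_6\|\n u\|_3+\|u\|_\infty\|\n\p_tu\|_2\le\Phi(E)Z$.

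\emph{Time derivatives.} Differentiate the last two equations of \eqref{EL} in $t$, and test them with $\p_tu\in V_n$ and $-\Delta\p_td\in W_n$. Using $\p_t\rho=-\dv(\rho u)$, we get for a.e.\ $t$
\begin{align*}
&\frac12\frac d{dt}\big(\|\sqrt\rho\,\p_tu\|_2^2+\|\n\p_td\|_2^2\big)+\la\p_tS,\n\p_tu\ra+\la\p_tQ,\Delta\p_td\ra\\
&\quad=-\int\rho\Big[u\cdot\n\big(\tfrac12|\p_tu|^2+N\cdot\p_tu\big)+\p_tN\cdot\p_tu\Big]dx\\
&\quad\le C\|u\|_\infty\big(\|\sqrt\rho\,\p_tu\|_2+\|N\|_2\big)Z
+C\big(\|u\|_\infty\|\n N\|_2+\|\p_tN\|_2\big)\|\sqrt\rho\,\p_tu\|_2\\
&\quad\le\Phi(E)(1+Z).
\end{align*}
The first two terms of $E$ have derivative at most $C(E+E^{1/2}Z)$, by the Cauchy--Schwarz inequality alone. Thus \eqref{inf} with $\p=\p_t$ gives $E'+Z^2\le\Phi(E)(1+Z)$, and therefore
\begin{equation}\label{ode}
E'+\tfrac12Z^2\le\Phi(E).
\end{equation}

\emph{The initial value.} At $t=0$, the norms $\|\n u\|_{H^1}$ and $\|\n d\|_{H^2}$ are at most $K_0$. Hence $\|N\|_2+\|\n\p_td\|_2\le\Phi(K_0)$ there. Test the second equation of \eqref{EL} with $\p_tu$ at $t=0$, and use \eqref{comp}:
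\begin{align*}
\|\sqrt{\rho_{0n}}\,\p_tu\|_2^2&=\la\sqrt{\rho_0}\,g_0+r_n-\rho_{0n}N,\p_tu\ra\\
&\le\big(\|g_0\|_2+\delta_n^{-1/2}\|r_n\|_2+C\|N\|_2\big)\|\sqrt{\rho_{0n}}\,\p_tu\|_2 .
\end{align*}
Since $\|r_n\|_2^2\le\delta_n$, we find $E(0)\le K$ with $K=K(\bar\rho,K_0)$.

Take $T_*=1/\Phi(K+1)$, with $\Phi$ as in \eqref{ode}. Then $E(t)+\frac12\int_0^tZ^2\,ds\le K+1$ on $[0,T_*]\cap[0,T_n)$. Since $E$ controls the norm of $V_n\times W_n$, Lemma \ref{loc} gives $T_n>T_*$. The stated bound now follows from \eqref{space}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}

The highest derivatives will come from the following linear estimate. Put $a(e)=I+B(e)^*B(e)$. This is a symmetric operator on $3\times3$ matrices, and $a(e)\ge I$.

\begin{lemma}[\textbf{Stokes estimate}]\label{stokes}
Let $(u,d)\in\mathcal X$ satisfy $\dv u=0$, $|d|=1$ and $\|\n u\|_{H^1}+\|\n d\|_{H^2}\le R$. Suppose that $\PP[\dv(a(d)\n u)+F]=0$ with $F\in L^2$. Then
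\[
\|\n u\|_\infty\le\Phi(R)(1+\|F\|_6),\qquad \|\n^3u\|_2\le\Phi(R)(1+\|\n F\|_2),
\]
each whenever its right-hand side is finite.
\end{lemma}

\begin{proof}
By \eqref{gn}, the function $x\mapsto a(d(x))$ has Lipschitz constant at most $\Phi(R)$. Fix $x_0$, and put $e=d(x_0)$ and $G=[a(d)-a(e)]\n u$. Then $|G(x)|\le\Phi(R)|x-x_0||\n u(x)|$, and $u$ solves the constant coefficient system
\[
-\PP\dv(a(e)\n u)=\PP(F+\dv G).
\]
Since $a(e)\ge I$, its symbol is at least $|\xi|^2$ on $\xi^\perp$. Hence $\hat u=m_e(\xi)(\hat F+i\hat G\xi)$, where $m_e(\xi)$ is smooth in $e$ and $\xi\ne0$, and homogeneous of degree $-2$ in $\xi$.

Take a dyadic partition $1=\chi(\xi)+\sum_{\lambda=1,2,4,\dots}\psi(\xi/\lambda)$, with $\chi\in C_c^\infty(\R^3)$ and $\psi\in C_c^\infty(\R^3\setminus\{0\})$. By homogeneity, the piece of $\n u$ at frequency $\lambda$ is
\[
(\n u)_\lambda=\lambda^2k_1(\lambda\,\cdot)*F+\lambda^3k_2(\lambda\,\cdot)*G .
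\]
Here $k_1,k_2$ are Schwartz kernels independent of $\lambda$, bounded by $C(1+|x|)^{-4}$ uniformly in $|e|=1$. The bound on $G$ and H\"older's inequality give
\[
|(\n u)_\lambda(x_0)|\le\Phi(R)\lambda^2\int\frac{|F|+|\n u|}{(1+\lambda|x-x_0|)^3}\,dx
\le\Phi(R)\lambda^{-1/2}\big(\|F\|_6+\|\n u\|_6\big).
\]
This holds for every $x_0$ and is summable in $\lambda$. The low frequency piece is bounded by $C\|\n u\|_2$, so the first estimate follows.

For the second, note that $v=\p_ku\in H^1$ satisfies $\PP[\dv(a(d)\n v)+F_k]=0$ in $H^{-1}$, where $F_k=\p_kF+\dv(\p_k[a(d)]\n u)$. By \eqref{prod}, $\|F_k\|_2\le\|\n F\|_2+\Phi(R)$. Let $\p^h$ be a difference quotient in a coordinate direction. Testing with $\p^{-h}\p^hv$ gives
\[
\|\n\p^hv\|_2^2\le\big(\|F_k\|_2+\Phi(R)\|\n v\|_2\big)\|\n\p^hv\|_2,
\]
and we let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
\textbf{Existence.} Let $(\rho_n,u_n,d_n)$ be the solutions of \eqref{EL} on $[0,T_*]$.

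\emph{Step 1. The limit.} By Proposition \ref{unif} and the theorems of Rellich and Arzel\`a--Ascoli, along a subsequence
\[
(u_n,d_n)\to(u,d)\ \text{ in }C([0,T_*];H^1_{\rm loc}\times H^2_{\rm loc}),\qquad
\rho_n\overset{*}{\rightharpoonup}\rho\ \text{ in }L^\infty L^\infty .
\]
The pair $(u,d)$ has initial value $(u_0,d_0)$, satisfies $\dv u=0$, and inherits the bounds
\begin{equation}\label{low}
\begin{gathered}
u\in L^\infty D^{2,2},\qquad d-d_*\in L^\infty D^{3,2},\\
\p_tu\in L^2D^{1,2},\qquad \p_td\in L^\infty H^1\cap L^2H^2 .
\end{gathered}
\end{equation}
These imply \eqref{bc} and the time continuity in \eqref{class}. The function $\rho$ is a weak solution of $\p_t\rho+\dv(\rho u)=0$ with datum $\rho_0$. In the sense of distributions,
\[
\rho_n\dot u_n=\p_t(\rho_nu_n)+\dv(\rho_nu_n\otimes u_n)\to\p_t(\rho u)+\dv(\rho u\otimes u)=\rho\dot u .
\]
For the last equality, test the equation for $\rho$ with $\varphi u^i$, $\varphi\in C_c^\infty$; this is allowed because $u$ is locally $H^1$ in space and time. Also $S(u_n,d_n)\to S(u,d)$ and $Q(u_n,d_n)\to Q(u,d)$ locally in $L^2$.

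The sequences $\rho_n\dot u_n$, $\dv S(u_n,d_n)$ and $Q(u_n,d_n)$ are bounded in $L^\infty L^2$, so they converge weakly-$*$ in that space. Since $J_n\to I$ strongly, \eqref{EL} yields $\PP(\rho\dot u-\dv S(u,d))=0$ and $\p_td=Q(u,d)$. This is \eqref{sq}, with $\rho\dot u$ and $\n P$ in $L^\infty L^2$.

\emph{Step 2. The constraint.} Let $\phi=|d|^2-1$. Then $\phi(0)=0$ and $\p_t\phi=2d\cdot\p_td\in L^\infty H^1$. Taking the scalar product of $\p_td=Q(u,d)$ with $2d$ gives
\[
\dot\phi-\Delta\phi=c\,\phi,\qquad c=2(|\n d|^2-d^TAd)\in L^\infty L^3 .
\]
Therefore
\[
\frac12\frac d{dt}\|\phi\|_2^2+\|\n\phi\|_2^2\le\|c\|_3\|\phi\|_6\|\phi\|_2\le\|\n\phi\|_2^2+C\|\phi\|_2^2,
\]
and $\phi=0$ by Gronwall's inequality. Thus $|d|=1$, and \eqref{sq} gives the second and fourth equations of \eqref{el}.

\emph{Step 3. The remaining regularity.} Since $|d|=1$, the matrix $I-d\otimes d$ is a projection, and the director equation says that $(I-d\otimes d)\Delta d=\dot d-B(d)\n u$. Hence
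\[
B(d)^*\Delta d=\dot d\otimes d-B(d)^*B(d)\n u .
\]
The momentum equation becomes
\[
-\dv(a(d)\n u)+\n P=F,\qquad F=-\rho\dot u-\dv(\dot d\otimes d+\n d\odot\n d).
\]
By \eqref{low} and \eqref{prod}, $\dot u\in L^2D^{1,2}$, while $\dot d$ and $\dot d\otimes d+\n d\odot\n d$ lie in $L^2H^2$. As $\rho$ is bounded, $F\in L^2(L^2\cap L^6)$. The first estimate of Lemma \ref{stokes} gives $\n u\in L^2L^\infty$.

Consequently $\rho=\rho_0\circ X_t^{-1}$. By \eqref{tr1}, both $\n\rho$ and $\p_t\rho=-u\cdot\n\rho$ lie in $L^\infty L^3$. Now
\[
\|\n(\rho\dot u)\|_2\le\|\n\rho\|_3\|\dot u\|_6+\bar\rho\|\n\dot u\|_2,
\]
so $\n F\in L^2L^2$. The second estimate of Lemma \ref{stokes} gives $u\in L^2D^{3,2}$. Finally, by \eqref{prod},
\[
\Delta d=\dot d-B(d)\n u-|\n d|^2d\in L^2H^2,
\]
so $d-d_*\in L^2D^{4,2}$. This proves \eqref{class}, and all the equations hold a.e.

\medskip
\textbf{Uniqueness.} Assume $\rho_0\in L^{3/2}$ and $\n\rho_0\in L^2$. Let $(\rho_i,u_i,d_i)$, $i=1,2$, be solutions in the class \eqref{class} with the same data. We use the notation of Lemma \ref{mono}, and put $\dot u_i=\p_tu_i+(u_i\cdot\n)u_i\in L^2L^6$. Constants may now depend on the two solutions.

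Since $u_i$ is bounded and $\n u_i\in L^2H^2\subset L^2L^\infty$, the method of characteristics gives $0\le\rho_i\le\bar\rho$, $\rho_i\in L^\infty L^{3/2}$ and $\n\rho_i\in L^\infty L^2$. By \eqref{tr2},
\begin{equation}\label{rho}
\|(\rho_1-\rho_2)(t)\|_{3/2}^2\le\Big(\int_0^t\|v\|_6\|\n\rho_2\|_2\,ds\Big)^2\le C\int_0^t\|\n v\|_2^2\,ds .
\end{equation}
For a.e.\ $t$ we have $\rho_i\dot u_i\in L^{6/5}\cap L^2$, and hence $\n P_i\in L^2$. We may thus test the momentum equations with $v$, by testing with $J_nv\in V_n$ and letting $n\to\infty$. We test the director equations with $-\Delta w$. Since
\[
\rho_1\dot u_1-\rho_2\dot u_2=\rho_1(\p_tv+(u_1\cdot\n)v)+\rho_1(v\cdot\n)u_2+(\rho_1-\rho_2)\dot u_2,
\]
subtraction gives
\begin{multline*}
\frac12\frac d{dt}\big(\|\sqrt{\rho_1}\,v\|_2^2+\|\n w\|_2^2\big)+\la S_1-S_2,\n v\ra+\la Q_1-Q_2,\Delta w\ra\\
\le\|\n u_2\|_\infty\|\sqrt{\rho_1}\,v\|_2^2+\|\rho_1-\rho_2\|_{3/2}\|\dot u_2\|_6\|v\|_6 .
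\end{multline*}
The differentiation of $\int\rho_1|v|^2dx$ is justified because $\rho_1$ and $\p_t\rho_1=-u_1\cdot\n\rho_1$ lie in $L^\infty L^{3/2}$, and $v\in H^1(0,T_*;L^6)$. Put
\[
y(t)=\|\sqrt{\rho_1}\,v\|_2^2+\|\n w\|_2^2+\frac12\int_0^t\|\n v\|_2^2\,ds .
\]
Lemma \ref{mono}, \eqref{rho} and Young's inequality give
\[
y'\le C\big(1+\|\n u_2\|_\infty+\|\dot u_2\|_6^2\big)\,y .
\]
The coefficient is integrable and $y(0)=0$, so $y\equiv0$. As $v,w\in L^6$, this gives $v=w=0$, and then $\rho_1=\rho_2$ by \eqref{rho}.
\end{proof}

\end{document}
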